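\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\operatorname{\mathbf{E}}}
\renewcommand{\Pr}{\operatorname{\mathbf{Pr}}}
\newcommand{\odec}[1]{\breve{#1}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bxi}{\boldsymbol{\xi}}

\begin{document}

\title{One-block decoupling with two angles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be a multilinear polynomial of degree at most $k$, and let $\odec{f}(y,z) = \sum_i y_i\,\partial_i f(z)$. O'Donnell and Zhao proved the one-block decoupling inequality
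\[
    \Pr\bigl[\|\odec{f}(\by,\bz)\| > C_k t\bigr] \leq D_k \Pr\bigl[\|f(\bx)\| > t\bigr],
\]
together with its analogue for convex test functions. Their $C_k$ is $O(k)$ for Gaussian inputs, $O(k^2)$ for $\pm 1$ inputs, and $O(k^{3/2})$ for $\pm 1$ inputs and homogeneous $f$.

We give a short, self-contained proof of the whole theorem. All three cases come from one classical formula for the derivative of a trigonometric polynomial, used either once or twice. We obtain $C_k = k$, $k^2$, and $8k^{3/2}$ respectively, and the tail bounds hold for coefficients in any Banach space.
\end{abstract}

\section{Introduction}

A decoupling inequality compares a polynomial in random variables with a version of it in which some of the variables are replaced by independent copies; see~\cite{dlPG99}. If every variable of a degree-$k$ monomial is taken from its own copy, the classical comparisons lose factors at least exponential in $k$. O'Donnell and Zhao~\cite{OZ16} showed that when just one variable per monomial is replaced, the loss in scale is only polynomial. They used this to sharpen the inequalities of Dinur, Friedgut, Kindler, and O'Donnell~\cite{DFKO07}, and to reduce the Aaronson--Ambainis Conjecture (for which a proof has recently appeared~\cite{Tur26}) to one-block decoupled functions.

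Most of the work in their proof goes into writing the decoupled polynomial $\odec{f}(y,z)$ as a combination of values of $f$ with small coefficients. They invert a Vandermonde matrix and estimate the resulting coefficients one at a time. This is done for three different families of nodes, with further arguments for the parity of $k$ and for non-homogeneous $f$.

In this paper we replace that calculation by a single substitution. Consider the point
\begin{equation}\label{eqn:w}
    w_{\theta,\phi} = z\cos\theta\cos\phi + y\sin\theta\sin\phi .
\end{equation}
When $y,z \in \{\pm 1\}^n$, each of its coordinates is $\pm\cos(\theta \pm \phi)$, so it lies in $[-1,1]^n$ for all angles. On the other hand, $\odec{f}(y,z)$ is the mixed derivative $\partial_\theta\partial_\phi f(w_{\theta,\phi})$ at the origin. The Riesz interpolation formula expresses the derivative of a degree-$k$ trigonometric polynomial as a combination of its values, with total weight $k$. This accounts for all three bounds:
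\begin{itemize}
    \item (Gaussian inputs.) The usual rotation $z\cos\theta + y\sin\theta$ has one angle, and the cost is $k$.
    \item ($\pm1$ inputs.) We use the formula in $\theta$ and again in $\phi$, and the cost is $k \cdot k$.
    \item ($\pm1$ inputs, homogeneous $f$.) We use the formula in $\theta$ and fix $\phi \approx 1/\sqrt{k}$, and the cost is $k\cdot O(\sqrt{k})$.
\end{itemize}
No individual coefficient has to be estimated. The two classical facts that we use, Riesz's formula and a consequence of Bonami's lemma, are both proved below.

\subsection{Definitions}

Fix $k \geq 1$. We work with a multilinear polynomial
\[
    f(x) = \sum_{S \subseteq [n],\ |S| \leq k} a_S \prod_{i \in S} x_i ,
\]
whose coefficients $a_S$ belong to a Banach space, regarded as a real vector space. Random variables are written in boldface.

\begin{definition}[\cite{OZ16}]
The \emph{one-block decoupling} of $f$ is
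\[
    \odec{f}(y,z) = \sum_{S} a_S \sum_{i \in S} y_i \prod_{j \in S \setminus \{i\}} z_j = \sum_{i=1}^n y_i\,\partial_i f(z), \qquad y,z \in \R^n.
\]
\end{definition}

If $\bx$ has independent coordinates and mean $w$, then $\E[f(\bx)] = f(w)$ by multilinearity.

\subsection{A standard inequality}

For the tail bound with $\pm1$ inputs we need, as do O'Donnell and Zhao, the fact that a low-degree polynomial reaches its mean with noticeable probability. For real coefficients this is textbook material~\cite[Theorem~10.23]{OD14}, and passing to norms through a linear functional is a device from~\cite{dlPM95}. We recall the proof for completeness.

\begin{theorem}\label{thm:mean}
Let $0 < \lambda \leq 1$, and let $\bx \in \{\pm1\}^n$ have independent coordinates and mean $w$. Suppose each $\bx_i$ either is constant or takes both values with probability at least $\lambda$. Then
\[
    \Pr\bigl[\|f(\bx)\| \geq \|f(w)\|\bigr] \geq \tfrac14 (\lambda/16)^k .
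\]
\end{theorem}

\begin{proof}
We may assume that no coordinate is constant. The variables $\bxi_i = (\bx_i - w_i)/\sqrt{1-w_i^2}$ have mean $0$ and variance $1$, and $\bxi_i^2 \leq 1/\lambda$; hence $\E[\bxi_i^4] \leq 1/\lambda$. Put $K = 4/\sqrt{\lambda}$. Bonami's lemma says that $\|h\|_4^2 \leq K^k \|h\|_2^2$ for every real multilinear $h$ of degree at most $k$ in the $\bxi_i$. This is trivial for constant $h$. Otherwise, induct on $n$ and write $h = u + \bxi_n v$, where $u,v$ do not involve $\bxi_n$ and $\deg v \leq k-1$. Expanding $h^4$ and using $4\bxi_n^3 uv^3 \leq 2\bxi_n^2u^2v^2 + 2\bxi_n^4v^4$, then Cauchy--Schwarz, we get
\[
    \E[h^4] \leq \E[u^4] + 8\E[u^2v^2] + \tfrac{3}{\lambda}\E[v^4] \leq \bigl(\|u\|_4^2 + K\|v\|_4^2\bigr)^2 .
\]
By induction, $\|h\|_4^2 \leq K^k(\|u\|_2^2 + \|v\|_2^2) = K^k\|h\|_2^2$.

Now take a real linear functional $L$ of norm at most $1$ with $L(f(w)) = \|f(w)\|$, and let $h = L(f(\bx)) - \|f(w)\|$. It suffices to bound $q = \Pr[h \geq 0]$ from below, and we may assume $h \not\equiv 0$. Since $\E[h] = 0$, we have $\|h\|_1 = 2\E[h\,\mathbf{1}_{h \geq 0}] \leq 2\sqrt{q}\,\|h\|_2$. H\"older's inequality now gives $\|h\|_2^3 \leq \|h\|_1\|h\|_4^2 \leq 2\sqrt{q}\,K^k\|h\|_2^3$, so $q \geq \frac14 K^{-2k}$.
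\end{proof}

\section{Decoupling theorems}

\subsection{Earlier results and methods}

We know of no proof of the full one-block theorem other than the one in~\cite{OZ16}, but some parts of it have other proofs.

For Gaussian inputs and real coefficients, Eskenazis and Ivanisvili~\cite[Theorem~9]{EI20} obtain the convex inequality with $C_k = k$. They combine the Maurey--Pisier rotation~\cite{Pis86} with Zygmund's inequality for trigonometric polynomials. Our Gaussian case is the same idea, with Riesz's formula kept as a finite identity so that it also yields the tail bound. Related moment inequalities for homogeneous polynomials appear in~\cite{CMS20}.

On the cube, with real coefficients, the sup-norm consequence $\|\odec{f}\|_\infty \leq k^2\|f\|_\infty$ is a case of Sarantopoulos's extension of Markov's inequality to normed spaces~\cite{Sar91}. This was observed, in the language of influences, by Filmus, Hatami, Keller, and Lifshitz~\cite[Section~3]{FHKL16}, who also get $O(k\log k)$ in the sup norm for homogeneous $f$. These results do not address tail probabilities. The substitution~\eqref{eqn:w} has relatives in that literature. For fixed $\phi$ it traces an ellipse in the unit ball, as in Sarantopoulos's method. Also, Harris~\cite{Har10} proves Markov's theorem for normed spaces by bivariate Lagrange interpolation at Chebyshev nodes, and our points $(\cos(\theta-\phi),\cos(\theta+\phi))$ in the non-homogeneous case are nodes of that type. We need neither Markov's inequality nor any of these extensions.

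\subsection{The one-block decoupling theorem}

Let $\bx,\by,\bz$ be independent, identically distributed random vectors in $\R^n$. We keep the names that~\cite{OZ16} gives to the three settings:
\begin{align*}
    \textbf{H1:} &\quad \text{$\bx$ is a standard Gaussian vector.} \\
    \textbf{H2:} &\quad \text{$\bx$ is uniform on $\{\pm1\}^n$.} \\
    \textbf{H3:} &\quad \text{$\bx$ is uniform on $\{\pm1\}^n$, and $f$ is homogeneous.}
\end{align*}

\begin{theorem}\label{thm:main}
For every convex nondecreasing $\Phi : [0,\infty) \to [0,\infty)$ and every $t > 0$,
\begin{align*}
    \E\bigl[\Phi\bigl(\|\odec{f}(\by,\bz)\|\bigr)\bigr] &\leq \E\bigl[\Phi\bigl(C_k\|f(\bx)\|\bigr)\bigr], \\
    \Pr\bigl[\|\odec{f}(\by,\bz)\| > C_k t\bigr] &\leq D_k \Pr\bigl[\|f(\bx)\| > t\bigr],
\end{align*}
where
\[
    C_k = \begin{cases}
        k & \text{under \textup{\textbf{H1}}},\\
        k^2 & \text{under \textup{\textbf{H2}}},\\
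        8k^{3/2} & \text{under \textup{\textbf{H3}}},
    \end{cases}
    \qquad\qquad
    D_k = \begin{cases}
        2k & \text{under \textup{\textbf{H1}}},\\
        (16k)^{2k+2} & \text{under \textup{\textbf{H2}}, \textup{\textbf{H3}}}.
    \end{cases}
\]
\end{theorem}

\begin{remark}
This contains the main theorem of~\cite[Section~2.2]{OZ16}. There the constants are given up to $O(\cdot)$, and the tail bound under \textbf{H2} and \textbf{H3} is stated for real coefficients only.
\end{remark}

\begin{remark}
The value $C_k = k^2$ under \textbf{H2} cannot be lowered, whatever $D_k$ is. Taking $t = \|f\|_\infty$ shows that $\|\odec{f}\|_\infty \leq C_k\|f\|_\infty$. Following~\cite{FHKL16}, let $f$ agree on the cube with $T_k((x_1+\dots+x_n)/n)$, where $T_k$ is the Chebyshev polynomial. Then $\|f\|_\infty = 1$, while $\odec{f}(\mathbf{1},\mathbf{1}) = \frac{n}{2}\bigl(T_k(1) - T_k(1-\frac2n)\bigr) \to k^2$ as $n \to \infty$.
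\end{remark}

\section{Proof of the one-block decoupling theorem}

Everything rests on the following identities, in which $w_{\theta,\phi}$ is the point~\eqref{eqn:w}.

\begin{lemma}\label{lem:identities}
Let $\Theta$ be the set of the $2k$ odd multiples of $\frac{\pi}{2k}$ in $(0,2\pi)$. There are real numbers $(c_\theta)_{\theta \in \Theta}$ with $\sum_\theta |c_\theta| = k$ such that for all $y,z \in \R^n$,
\begin{align}
    \odec{f}(y,z) &= \sum_{\theta \in \Theta} c_\theta\, f(z\cos\theta + y\sin\theta), \label{eqn:one}\\
    \odec{f}(y,z) &= \sum_{\theta,\phi \in \Theta} c_\theta c_\phi\, f(w_{\theta,\phi}). \label{eqn:two}
\end{align}
If $f$ is homogeneous of degree $d \geq 1$, then also, for every $\phi \in \R$,
\begin{equation}\label{eqn:hom}
    \sin\phi\,\cos^{d-1}\!\phi \cdot \odec{f}(y,z) = \sum_{\theta \in \Theta} c_\theta\, f(w_{\theta,\phi}).
\end{equation}
\end{lemma}

We first deduce the theorem, by averaging and randomized rounding as in~\cite[Section~4]{OZ16}. Suppose that $\odec{f}(\by,\bz) = \sum_{r=1}^m b_r f(\bw_r)$ with $0 < \sum_r |b_r| \leq C_k$. By the triangle inequality, $\|\odec{f}(\by,\bz)\|$ is at most a fixed weighted average of the quantities $C_k\|f(\bw_r)\|$. Convexity and the union bound therefore give
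\begin{equation}\label{eqn:average}
\begin{aligned}
    \E\bigl[\Phi\bigl(\|\odec{f}(\by,\bz)\|\bigr)\bigr] &\leq \max_r \E\bigl[\Phi\bigl(C_k\|f(\bw_r)\|\bigr)\bigr], \\
    \Pr\bigl[\|\odec{f}(\by,\bz)\| > C_k t\bigr] &\leq m \cdot \max_r \Pr\bigl[\|f(\bw_r)\| > t\bigr].
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main} under \textup{\textbf{H1}}]
Apply~\eqref{eqn:average} to~\eqref{eqn:one}, which has $2k$ terms of total weight $k$. Each $\bz\cos\theta + \by\sin\theta$ has the same distribution as $\bx$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} under \textup{\textbf{H2}} and \textup{\textbf{H3}}]
Under \textbf{H2} we use~\eqref{eqn:two}, whose total weight is $k^2$. Under \textbf{H3} we may assume that $f$ is nonconstant, and we use~\eqref{eqn:hom} with $\phi = \frac{\pi}{4k}\lfloor\sqrt{k}\rfloor \leq 1/\sqrt{k}$. Since
\[
    \sin\phi \geq \frac{2\phi}{\pi} \geq \frac{1}{4\sqrt{k}}
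    \qquad\text{and}\qquad
    \cos^{d-1}\!\phi \geq \Bigl(1 - \frac{1}{2k}\Bigr)^k \geq \frac12 ,
\]
dividing through gives total weight at most $8k^{3/2}$. In either case~\eqref{eqn:average} applies with $m \leq 4k^2$, and each point that occurs is $\bw = \bw_{\theta,\phi}$ for some integer multiples $\theta,\phi$ of $\frac{\pi}{4k}$.

Fix such a point. Its coordinates are
\[
    \bw_i = \bz_i\cos(\theta - \by_i\bz_i\phi) \in [-1,1].
\]
Given $\by$ and $\bz$, draw $\bx' \in \{\pm1\}^n$ with independent coordinates and mean $\bw$. Unconditionally, the $\bx'_i$ are still independent, because $\bw_i$ depends only on $(\by_i,\bz_i)$, and they have mean $\E[\bw_i] = 0$. Thus $\bx'$ is uniform. Since $f(\bw) = \E[f(\bx') \mid \by,\bz]$, Jensen's inequality gives
\[
    \E\bigl[\Phi\bigl(C_k\|f(\bw)\|\bigr)\bigr] \leq \E\bigl[\Phi\bigl(C_k\|f(\bx)\|\bigr)\bigr].
\]
Next, the conditional probabilities $(1 \pm \bw_i)/2$ are squared sines of multiples of $\frac{\pi}{8k}$. Each is therefore either $0$ or at least $\sin^2\frac{\pi}{8k} \geq \frac{1}{16k^2}$. Applying Theorem~\ref{thm:mean} conditionally on $\by,\bz$, with $\lambda = \frac{1}{16k^2}$, we get
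\[
    \Pr\bigl[\|f(\bx)\| > t\bigr] \geq \tfrac14 (16k)^{-2k}\, \Pr\bigl[\|f(\bw)\| > t\bigr].
\]
Inserting these two bounds into~\eqref{eqn:average} finishes the proof, as $4k^2 \cdot 4(16k)^{2k} \leq D_k$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:identities}}

\paragraph{Riesz's formula.} The $c_\theta$ are the coefficients in M.~Riesz's interpolation formula~\cite{Rie14}: every trigonometric polynomial $T$ of degree at most $k$ satisfies
\begin{equation}\label{eqn:riesz}
    T'(0) = \sum_{\theta \in \Theta} c_\theta\, T(\theta).
\end{equation}
Here is the classical proof by Fej\'er's kernel; in this paragraph $i = \sqrt{-1}$. Set
\[
    p_\theta = \frac{1}{2k}\Bigl|\sum_{j=0}^{k-1} e^{ij\theta}\Bigr|^2 = \frac{1}{2k}\sum_{|j|<k}(k-|j|)\,e^{ij\theta},
    \qquad c_\theta = p_\theta \sin k\theta .
\]
The $2k$ points of $\Theta$ are equally spaced, so $\sum_{\theta} e^{ij\theta} = 0$ for $0 < |j| < 2k$. Hence $\sum_\theta p_\theta e^{-i\ell\theta} = k - \ell$ for $0 \leq \ell \leq k$. On $\Theta$ we have $\cos k\theta = 0$, so $\sin k\theta = ie^{-ik\theta} = \pm1$. It follows that $\sum_\theta |c_\theta| = \sum_\theta p_\theta = k$, and that
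\[
    \sum_{\theta} c_\theta\, e^{ij\theta} = i\sum_\theta p_\theta\, e^{-i(k-j)\theta} = ij \qquad (0 \leq j \leq k).
\]
The real and imaginary parts of this are~\eqref{eqn:riesz} for $\cos j\theta$ and $\sin j\theta$. By linearity,~\eqref{eqn:riesz} holds for all $T$ of degree at most $k$, with coefficients in any Banach space.

\paragraph{The first angle.} The function $T(\theta) = f(z\cos\theta + y\sin\theta)$ is a trigonometric polynomial of degree at most $k$, and $T'(0) = \odec{f}(y,z)$ by the chain rule. So~\eqref{eqn:riesz} gives~\eqref{eqn:one}.

\paragraph{The second angle.} Replace $(y,z)$ by $(y\sin\phi,\, z\cos\phi)$ in~\eqref{eqn:one}. Since $\odec{f}$ is linear in its first argument, the result is
\[
    \sin\phi \cdot \odec{f}(y,\, z\cos\phi) = \sum_{\theta \in \Theta} c_\theta\, f(w_{\theta,\phi}).
\]
For homogeneous $f$ this is~\eqref{eqn:hom}. For any $f$, the left side is a trigonometric polynomial in $\phi$ of degree at most $k$, whose derivative at $0$ is $\odec{f}(y,z)$. Applying~\eqref{eqn:riesz} to it gives~\eqref{eqn:two}. \qed

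\end{document}
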